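# A short proof of Douady's conjecture on Banach analytic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Pestov's theorem that any complete metric space can be realized isometrically as the zero set of an analytic map between complex Banach spaces.

## 1. Introduction

In finite dimensions, the zero set of an analytic map has a tame local topology. This is far from true for maps between complex Banach spaces, whose zero sets are the local models of Banach analytic spaces [D1]. Douady [D2] found among these sets a homeomorphic copy of each compact metric space, and conjectured that completeness would suffice in place of compactness. Pestov [P1] confirmed this in 1994, with isometric copies. (His later construction in Hilbert space [P2] yields only homeomorphic ones.)

The purpose of this note is to prove Pestov's result more simply.

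**Main Theorem.** *For every complete metric space $X$ there are complex Banach spaces $E,F$ and an analytic map $P\colon E\to F$ such that $P^{-1}(0)$, with the distance inherited from $E$, is isometric to $X$. One can take $P$ to be a continuous polynomial of degree at most $2$.*

**Corollary.** *Among paracompact Hausdorff spaces, those carrying a Banach analytic structure are exactly the completely metrizable ones.*

We keep Douady's idea of imposing quadratic equations on functionals on Lipschitz functions, and Pestov's idea of solving them in the free Banach space over $X$. In [P1] the equations express multiplicativity, and solving them takes three ingredients:

- the weak closedness of $X$ in its free space;
- the description of the characters of the Lipschitz algebra of a compact space;
- a reduction of unbounded metrics to bounded ones.

Later work offers shortcuts along this route. Weak closedness has a short proof [GPPR, Prop. 2.9]. Weaver recovers a complete metric space from suitably continuous lattice or algebra homomorphisms on its Lipschitz functions ([W1]; [W2, Chs. 6, 7]). The algebraic theory is extended to unbounded spaces in [AACD], again by reduction to bounded ones.

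Theorem 1 below is a relative of Weaver's results, and the device of taking the supremum of a bounded family of Lipschitz functions is his. Our contribution is a choice of equations for which none of the three ingredients is needed. The equations make sense for unbounded functions, and they force a solution $\mu$ to annihilate the function "distance to $\mu$" on $X$. They also forbid $\mu$ to annihilate a function with a Lipschitz reciprocal. So $\mu$ is at distance zero from $X$. The proof of the Main Theorem uses no result from the works cited.

## 2. Free Banach spaces

Let $(X,\rho)$ be a metric space with a point $x_0$. Denote by $L$ the vector space of all Lipschitz functions $f\colon X\to\mathbb C$, bounded or not, with the norm
$$\|f\|=\max\{|f(x_0)|,\ \operatorname{Lip}f\},$$
where $\operatorname{Lip}f$ is the least Lipschitz constant of $f$. Let $U$ be the closed unit ball of $L$. Since $|f(x)|\le(1+\rho(x,x_0))\|f\|$, each evaluation $\delta_x\colon f\mapsto f(x)$ belongs to the dual Banach space $L^*$.

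**Definition 1.** The *free Banach space* $B(X)$ is the norm closure in $L^*$ of the linear span of $\{\delta_x: x\in X\}$.

The construction is essentially that of Arens and Eells [AE]. We need two standard properties.

**Assertion 1.** *The map $\delta\colon x\mapsto\delta_x$ embeds $X$ isometrically in $B(X)$.*

*Proof.* For $f\in U$ we have $|f(x)-f(y)|\le\rho(x,y)$. Equality holds for the function $f=\rho(\cdot,y)-\rho(x_0,y)$, which lies in $U$. ∎

**Assertion 2.** *If a norm-bounded net $(f_i)$ in $L$ converges pointwise to $f\in L$, then $\mu(f_i)\to\mu(f)$ for every $\mu\in B(X)$.*

*Proof.* If $\nu$ is a finite linear combination of evaluations, then $\nu(f_i-f)\to0$. Hence
$$\limsup_i|\mu(f_i-f)|\le\|\mu-\nu\|\,\sup_i\|f_i-f\|,$$
and $\|\mu-\nu\|$ can be made arbitrarily small. ∎

## 3. Quadratic equations

**Theorem 1.** *Let $X$ be complete. An element $\mu\in B(X)$ lies in $\delta(X)$ if and only if*
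$$\mu(1)=1 \tag{1}$$
*and*
$$\mu(f)\,\mu(g)=\mu(h)^2\quad\text{for all } f,g,h\in L \text{ with } fg=h^2. \tag{2}$$

Here $fg=h^2$ is a pointwise identity, whose two sides need not be Lipschitz.

*Proof.* Evaluations clearly satisfy (1) and (2). Conversely, let $\mu\in B(X)$ satisfy them, and let $N\subset L$ be its kernel.

If $f\in N$, then (2), applied to $f\bar f=|f|^2$, gives $\mu(|f|)^2=\mu(f)\mu(\bar f)=0$. Thus $|f|\in N$. Consequently, for real-valued $u,v\in N$,
$$\max\{u,v\}=\tfrac12\,(u+v+|u-v|)\in N.$$
By (1), $f-\mu(f)\in N$ for every $f\in L$. So for every finite nonempty set $S\subset U$,
$$\varphi_S:=\max_{f\in S}|f-\mu(f)|\in N.$$

As $S$ increases, the net $(\varphi_S)$ increases pointwise to
$$\varphi(x):=\sup_{f\in U}|f(x)-\mu(f)|=\|\delta_x-\mu\|.$$
The functions $\varphi_S$ and $\varphi$ are $1$-Lipschitz, and $0\le\varphi_S(x_0)\le\varphi(x_0)$. The net is therefore bounded in $L$, and Assertion 2 gives $\mu(\varphi)=0$.

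Suppose that $c=\inf\varphi$ is positive. Then $1/\varphi$ is Lipschitz with constant $c^{-2}$, and (2), applied to $\varphi\cdot(1/\varphi)=1^2$, gives the contradiction
$$0=\mu(\varphi)\,\mu(1/\varphi)=\mu(1)^2=1.$$
Hence $\inf_x\|\delta_x-\mu\|=0$. By Assertion 1 the set $\delta(X)$ is complete, hence closed, so it contains $\mu$. ∎

*Remark.* Membership in $B(X)$ was used only through Assertion 2, and it cannot be dropped. If $X$ is infinite and all nonzero distances equal $1$, the limit along a free ultrafilter is an element of $L^*\setminus\delta(X)$ satisfying (1) and (2).

## 4. Proofs

*Main Theorem.* The empty space is the zero set of a nonzero constant map, so let $X$ be nonempty. We collect the equations into one map, as in [P2, Lemma 1]. Put
$$T=\{(f,g,h)\in U^3: fg=h^2\},\qquad E=B(X),\qquad F=\mathbb C\oplus\ell^\infty(T).$$
The formula
$$Q(\mu,\nu)=\bigl(\mu(f)\nu(g)-\mu(h)\nu(h)\bigr)_{(f,g,h)\in T}$$
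defines a complex bilinear map $Q\colon E\times E\to\ell^\infty(T)$ with $\|Q(\mu,\nu)\|\le2\|\mu\|\,\|\nu\|$. Therefore
$$P\colon E\to F,\qquad P(\mu)=\bigl(\mu(1)-1,\ Q(\mu,\mu)\bigr),$$
is a continuous polynomial of degree at most $2$, and in particular is analytic.

Any triple in (2) can be brought into $T$ by multiplying $f,g,h$ by a common factor $t>0$, and this multiplies both sides of (2) by $t^2$. So $P(\mu)=0$ is equivalent to (1) and (2). By Theorem 1, $P^{-1}(0)=\delta(X)$, and by Assertion 1 this set is isometric to $X$. ∎

*Corollary.* We argue as in [P2]. A completely metrizable space is homeomorphic to a model by the Main Theorem. Conversely, a model is a closed subset of an open subset of a Banach space, so it is completely metrizable. It remains to apply the classical fact that a paracompact Hausdorff space covered by completely metrizable open sets is completely metrizable [A]. ∎

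## 5. Open question

Pestov asked in [P1] whether every locally completely metrizable space, paracompact or not, carries a Banach analytic structure. Our argument does not settle this. The model depends on the chosen metric, and homeomorphisms between models need not be analytic.
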